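# Resolution and capacity of temperature memory in thermally activated glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many temperature stops an activated glass can remember. For independent clusters with detailed balance, arbitrary landscapes and saddle energies at most $\Delta$, the memory signal is analytic in the writing and the reading temperature within the strip $|{\rm Im}\,1/T|<\pi/2\Delta$. It follows that asymptotically at most $\pi^{-2}\Delta\,(1/T_{\rm low}-1/T_{\rm high})\ln(1/\epsilon)$ stops can be stored with contrast $\epsilon$. The constant $\pi^{-2}$ is exact. It is attained by pairs of dipoles, without a phase transition.

## I. Introduction

A glass whose cooling is interrupted can reveal the interruption later. On reheating, its ac loss has a dip near the temperature of the stop [1]. Spin glasses retain five or six such dips at once [2,3]. Kityk, Rheinstädter, Knorr and Rieger [4] found memory also in methanol-β-hydroquinone-clathrate, a dipole glass with Arrhenius relaxation and no sharp transition (see also [5,6]). The effect was weak, and two stops 2.5 K apart did not give separate dips. They asked whether the missing spin-glass phase is responsible.

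Several mechanisms for memory are known. They include hierarchical traps [7], nested domains [8], temperature-dependent effective bonds [9] and critical fluctuations [10]. Recent simulations and experiments relate memory and its loss to several growing lengths [11–13]. These works explain or quantify memory in particular systems. Miyashita and Vincent [9] raised the question of how many patterns can be stored independently. Closest to our subject is the estimate of Bouchaud *et al.* [2] that a two-level system needs a relative temperature step of about 0.15 to rejuvenate. They note that many-level systems can do with much less. We know of no result that limits what an arbitrary landscape can do.

Here we derive such a limit and show that it is reached. Let $\Delta$ bound the saddle energies ($k_B=1$), and let $\epsilon$ be the contrast of a memory in units of the Curie susceptibility. The largest number of stops that can be stored between $T_{\rm low}$ and $T_{\rm high}$ is

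$$k_{\max}\simeq\frac{\Lambda}{\pi^2}\ln\frac1\epsilon ,\qquad \Lambda=\Delta\Big(\frac1{T_{\rm low}}-\frac1{T_{\rm high}}\Big), \tag{1}$$

in the asymptotic sense specified in section IV. The upper bound does not depend on the number of states, their connectivity, the attempt frequencies, the measuring frequency, the ramp rates or the waiting time.

Logarithmic resolution laws of this type are classical for the inversion of sums of exponentials [14,15], and hence for reading a fixed distribution of independent Debye relaxors. That argument does not apply to a cluster of interacting dipoles. Its modes change with temperature, and its populations evolve while it is being written and read. Our main tool is an energy inequality at complex temperature that handles both features.

Section II defines the systems and the measurement, and section III supplies three estimates. Section IV contains the bounds and the construction that attains them. In section V we return to the clathrate. The work is purely analytical.

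## II. The Model

A sample is an arbitrary mixture of independent clusters. A cluster has finitely many states $i$, with energies $0\le E_i\le D$, degeneracies $g_i>0$ and dipole moments $|M_i|\le\mu$. Interactions inside a cluster are unrestricted. With $\beta=1/T$ and $\rho_i=g_ie^{-\beta E_i}$, the populations obey

$$\dot p_i=(Wp)_i=\sum_j c_{ij}\Big(\frac{p_j}{\rho_j}-\frac{p_i}{\rho_i}\Big),\qquad c_{ij}=c_{ji}. \tag{2}$$

Each transition is either an Arrhenius jump over a saddle $E_{ij}$, or a heat-bath move hindered by a crystal-field barrier $E^A_{ij}\ge0$:

$$c_{ij}=\nu_{ij}e^{-\beta E_{ij}}\qquad\text{or}\qquad c_{ij}=\frac{\nu_{ij}e^{-\beta E^A_{ij}}}{\rho_i^{-1}+\rho_j^{-1}} .$$

The prefactors $\nu_{ij}\ge0$ are arbitrary. We assume $D\le\Delta$, and $0\le E_{ij}\le\Delta$ or $E^A_{ij}+\max(E_i,E_j)\le\Delta$, respectively. The bounds $D,\Delta,\mu$ are common to all clusters.

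We use the reduced inverse temperature $x=\Delta\beta$ and continue it to $z=x+iy$. The functions $\rho_i$ and $c_{ij}$ are holomorphic for $|y|<\pi/2$. For $0\le y<\pi/2$ they satisfy

$$-y\le\arg\rho_i\le0,\qquad -y\le\arg c_{ij}\le0 . \tag{3}$$

The sample starts in equilibrium at $x_-$. It is cooled to $x_+$, with stops on the way, and is then reheated. On each ramp $\theta=|dt/dx|$ is constant, and the two ramps may have different speeds. Ramps of constant $dT/dt$ are also covered if $\Delta$ is increased by twice the starting temperature. Indeed, then $\theta\propto z^{-2}$, and $\theta c_{ij}$ still satisfies (3), which is all that we use about $\theta$. The only other parameter in our bounds is

$$K=e^{D(x_+-x_-)/\Delta}.$$

It is of order one if the differences between well energies are comparable to $T$, however high the barriers are.

The signal is the quasi-stationary loss at frequency $\omega$, in units of the Curie susceptibility $\beta\mu^2$:

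$$S=\frac{\chi''}{\beta\mu^2}=\frac{\omega}{2\mu^2}\,M\cdot\big[(i\omega-W)^{-1}+(-i\omega-W)^{-1}\big](Mp). \tag{4}$$

Here $(Mp)_i=M_ip_i$, and an average over clusters is understood. Equation (4) follows by shifting $E_i$ by $-hM_i$ at fixed $c_{ij}$ and linearizing (2) at the current $\beta$ and $p$. It is the usual fluctuation–dissipation expression for an aging system whose drift during one period is negligible. We take it as the definition of the measured quantity. The evolution of $p$ itself is treated exactly.

Let $A_J(x)$ be the reference reheating signal minus the reheating signal after a set $J$ of stops. For a single stop of fixed duration $t_w$ at $x_a$ we write $A(x_a,x)$. We consider two meanings of a $k$-fold memory.

**(a)** Stops at $x_1<\dots<x_k$ are *stored independently with contrast* $\epsilon$ if, for every $j$,

$$A(x_j,x_j)-\tfrac12\sum_{i\ne j}\big(|A(x_i,x_j)|+|A(x_j,x_i)|\big)\ge\epsilon . \tag{5}$$

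Thus each stop is seen at its own temperature more strongly than it leaks to the others. Only single-stop runs enter, so no additivity is assumed.

**(b)** One curve $A_J$ *shows $k$ resolved dips of contrast* $\epsilon$ if there are a level $A_0$ and points $x_1<x_1'<x_2<\dots<x'_{k-1}<x_k$ with $A_J(x_j)\ge A_0+\epsilon$ and $A_J(x_j')\le A_0-\epsilon$. Here the number and the durations of the stops are arbitrary.

## III. Mathematical details

The letter $C$ denotes absolute constants, which may differ from place to place. We normalize $\sum_i\rho_i(x_-)=1$ and define

$$\|r\|_x^2=\sum_i\frac{|r_i|^2}{\rho_i(x)},\qquad \|r\|=\|r\|_{x_-}.$$

For $x_-\le x\le x_+$ we have $\|r\|^2\le\|r\|_x^2\le K\|r\|^2$, and also $\sum_i|r_i|\le\|r\|$. The initial state has norm one. If $r$ solves (2) at real temperatures and $f_i=r_i/\rho_i$, then

$$\frac{d}{dt}\|r\|_x^2=-2\sum_{i<j}c_{ij}|f_i-f_j|^2+\dot x\sum_i\frac{E_i}{\Delta}\frac{|r_i|^2}{\rho_i}.$$

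Hence the propagator of any monotone temperature history, stops included, has norm at most $K$.

For $0<\eta\le1$ put $\ell=1+\ln(\pi/\eta)$ and

$$R_\eta=\{z:\ |y|\le\pi/2-\eta,\ \ x_-+\ell\le x\le x_+-\ell\}.$$

The first estimate concerns the ramps. Analyticity in time is a classical property of parabolic equations [16]. What we need is the optimal strip, with constants that do not depend on the landscape. The proof adapts the domain-of-dependence argument for hyperbolic systems [17].

**Lemma 1.** *Let $V$ be a constant non-negative diagonal matrix, and let $r(z)$ solve $r'=\pm(\theta W-V)r$. Then for $z\in R_\eta$,*

$$\|r(z)\|^2\le CK\eta^{-5}\max_{x_-\le x\le x_+}\|r(x)\|^2 .$$

*Proof.* The equation is linear with holomorphic coefficients, so $r$ is holomorphic in the strip. By complex conjugation it suffices to study $y\ge0$. With $f_i=r_i/\rho_i$ set

$$\Phi=\sum_ir_i\bar f_i=\sum_i\rho_i|f_i|^2,\qquad Q=\theta\sum_{i<j}c_{ij}|f_i-f_j|^2+\sum_iV_i\rho_i|f_i|^2 .$$

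Since $\bar f_i$ is antiholomorphic, the derivative $\partial_z=\frac12(\partial_x-i\partial_y)$ acts only on $r_i$. Therefore

$$\partial_z\Phi=\mp Q .$$

By (3), every term of $\Phi$ and of $Q$ has its argument in $[-y,0]$.

For the upper sign put $\Psi=\Phi$. For the lower sign put $\Psi=e^{-\bar z}\Phi$. This factor commutes with $\partial_z$ and moves all arguments to $[0,y]$. In both cases ${\rm Im}\,\partial_z\Psi\ge0$. The vector field ${\bf j}=(-{\rm Im}\,\Psi,\ {\rm Re}\,\Psi)$ thus satisfies

$${\rm div}\,{\bf j}=-2\,{\rm Im}\,\partial_z\Psi\le0,\qquad |j_x|\le j_y\tan y . \tag{6}$$

Fix $z_0=x_0+iy_0\in R_\eta$, and let $\lambda(y)=-\ln\cos y$. Apply the divergence theorem to the region $|x-x_0|\le\ell-\lambda(y)$, $0\le y\le y_1$, where $y_1\le\pi/2-\eta/2$. Because $\lambda'=\tan y$, the second relation in (6) makes the outward flux through both curved sides non-negative. The flux through the top is therefore at most the flux entering from the real axis.

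On the top, $\lambda(y_1)\le\ell-1$ and ${\rm Re}\,\Phi\ge\cos y_1\,\|r\|_x^2$, and the same inequality holds for ${\rm Re}(e^{iy}\Phi)$. The factor $e^{-x}$ varies by at most $e^{2\ell}$ in the region. Hence

$$\cos y_1\int_{x_0-1}^{x_0+1}\|r(x+iy_1)\|^2dx\le e^{2\ell}\,2\ell K\max_x\|r(x)\|^2 .$$

We have $\cos y_1\ge\eta/\pi$, so the integral is at most $CK\eta^{-4}\max_x\|r(x)\|^2$. Finally, $\|r(z)\|^2$ is subharmonic. Averaging it over the disc of radius $\eta/2$ around $z_0$ costs one more factor $C/\eta$. ∎

The second estimate concerns the stop and the read-out. It uses the phase argument familiar from the theory of composite conductors [18].

**Lemma 2.** *For $z\in R_\eta$, $\omega>0$ and $t\ge0$,*

$$\omega\|(\pm i\omega-W(z))^{-1}\|\le CK/\eta,\qquad\|e^{tW(z)}\|\le CK/\eta^2 .$$

*Proof.* Let $y\ge0$, let $\zeta\ne0$ satisfy $|\arg\zeta|\le\pi/2+\eta/2$, and let $(\zeta-W)r=s$. Then

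$$\sum_is_i\bar f_i=\zeta\sum_i\rho_i|f_i|^2+\sum_{i<j}c_{ij}|f_i-f_j|^2 .$$

By (3), all terms on the right lie in a sector of opening at most $|\arg\zeta|+y\le\pi-\eta/2$. Projection on its bisector gives

$$\|s\|_x\|r\|_x\ge\sin(\eta/4)\,|\zeta|\,\|r\|_x^2 .$$

So the resolvent exists and has norm at most $CK/(\eta|\zeta|)$, which proves the first claim. For the second, use $e^{tW}=(2\pi i)^{-1}\int e^{\zeta t}(\zeta-W)^{-1}d\zeta$. Take as contour the rays $\arg\zeta=\pm(\pi/2+\eta/2)$, joined by the arc $|\zeta|=1/t$. On it $\int|e^{\zeta t}|\,|d\zeta|/|\zeta|\le C/\eta$. ∎

The third estimate limits the oscillations of an analytic function. The use of Blaschke products for this purpose is standard in approximation theory [19]. Define

$$\Lambda_*=(\Lambda+1)^3/\Lambda^2=\Lambda+3+O(1/\Lambda).$$

**Lemma 3.** *Let $N\ge2$ points $x_1<\dots<x_N$ lie in an interval $I$ of length $\Lambda\ge1$. Put $a=\pi/2-1/N$ and*

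$$B(z)=\prod_j\tanh\frac{\pi(z-x_j)}{4a},\qquad b_j=\frac1{B'(x_j)} .$$

*Let $\Gamma$ be the boundary of the rectangle $|y|\le a$, ${\rm dist}(x,I)\le\ln2N$. Then $|B|\ge1/4$ on $\Gamma$, the $b_j$ alternate in sign, and*

$$\max_j|b_j|\ge(CN^2)^{-1}e^{\pi^2N/2\Lambda_*}. \tag{7}$$

*Proof.* On the horizontal sides $|B|=1$. On the vertical sides, $|\tanh(u+iv)|\ge\tanh|u|$ gives $|B|\ge[(2N-1)/(2N+1)]^N\ge1/4$. The $b_j$ alternate because the $x_j$ are consecutive simple zeros of a real function.

Since $4a>\pi$, we have $\ln|b_j|\ge\sum_{i\ne j}G(|x_i-x_j|)$, where

$$G(s)=-\ln\tanh\frac{\pi s}{4a}=2\sum_{m\ {\rm odd}}\frac{e^{-m\pi s/2a}}{m}.$$

The series shows that $G$ is convex and decreasing, that $\int_0^\infty G=\pi a/2$, and that $\int_0^\infty sG\le\int_0^\infty G$. Also $G(s)\le\ln(1+2/s)$.

The $N-m$ distances $x_{i+m}-x_i$ sum to at most $m\Lambda$. Jensen's inequality therefore gives

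$$\frac1N\sum_j\ln|b_j|\ge2\sum_{m=1}^{N-1}\varphi(m/N)\ge2N\int_{1/N}^1\varphi(t)\,dt,$$

where $\varphi(t)=(1-t)\,G\big(\Lambda t/(1-t)\big)$ is decreasing. A change of variable and a second use of Jensen's inequality give

$$\int_0^1\varphi=\int_0^\infty\frac{\Lambda^2G(s)}{(\Lambda+s)^3}\,ds\ge\frac{\pi a}{2\Lambda_*}.$$

Moreover $N\int_0^{1/N}\varphi\le1+\ln(1+2N)$. Inserting $\pi aN=\pi^2N/2-\pi$ yields (7). ∎

## IV. Temperature-stop results

### A. Analyticity of the memory signal

**Theorem 1.** *For any sample, every curve $A_J(x)$ extends holomorphically to $R_\eta$, and $A(x_a,x)$ extends holomorphically to $R_\eta\times R_\eta$. Both are bounded there by $(CK/\eta)^C$.*

*Proof.* It suffices to treat one cluster, since averaging preserves holomorphy and uniform bounds. Let $U_c$ and $U_h$ be the propagators of the cooling and the heating ramp. After a single stop, the state during reheating is

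$$p=U_h(x\leftarrow x_+)\,U_c(x_+\leftarrow x_a)\,e^{t_wW(x_a)}\,U_c(x_a\leftarrow x_-)\,\rho(x_-). \tag{8}$$

Each factor is holomorphic in its variable. We show that each has norm at most $(CK/\eta)^C$ on $R_\eta$.

For $U_c(z\leftarrow x_-)$ and $U_h(z\leftarrow x_+)$, apply Lemma 1 with $V=0$ and with the upper and the lower sign, respectively. For the stop, apply Lemma 2.

For the remaining factor, let $\xi(z)=U_c(x_+\leftarrow z)^{\sf T}\xi_+$, so that $\xi'=-\theta W^{\sf T}\xi$. Detailed balance says that $W\,{\rm diag}(\rho)$ is symmetric. Hence

$$r_i=e^{(z-x_-)D/\Delta}\rho_i(z)\,\xi_i$$

solves the equation of Lemma 1 with the lower sign and $V_i=(D-E_i)/\Delta$. In the dual norm $\|\xi\|_*^2=\sum_i\rho_i(x_-)|\xi_i|^2$ we have $\|\xi\|_*\le\|r\|\le K\|\xi\|_*$. On the real axis $\|\xi\|_*\le K\|\xi_+\|_*$. Lemma 1 now bounds the transposed propagator, and thus the propagator.

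By Lemma 2, the functional (4) satisfies $|S|\le(CK/\eta)\|p\|$. The reference run is the case $t_w=0$. This proves the claim for $A(x_a,x)$. For $A_J$, only the first factor of (8) has to be continued, and it acts on a state of norm at most $K$. ∎

### B. The largest number of memories

**Theorem 2.** *Let $k\ge2$ and $\Lambda\ge1$. Suppose that a sample has a $k$-fold memory of contrast $\epsilon$, in either sense (a) or (b), within an interval of $x$ of length $\Lambda$. Suppose that the ramps extend at least $2\ln k+5$ beyond both ends of this interval. Then*

$$\epsilon\le(CKk\Lambda)^C\,e^{-\pi^2k/\Lambda_*}. \tag{9}$$

*Two stops that are stored independently, each at distance at least 3 from the ends of the ramps, also satisfy*

$$\epsilon\le(CK)^C\,\Delta^2\,(1/T_1-1/T_2)^2 . \tag{10}$$

*Proof.* In case (a), apply Lemma 3 to the $N=k$ stop positions. The margin ensures that $\Gamma\subset R_{1/N}$. The inequality $2|b_ib_j|\le b_i^2+b_j^2$, condition (5) and the residue theorem give

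$$\epsilon\sum_jb_j^2\le\sum_{i,j}b_ib_jA(x_i,x_j)=\frac1{(2\pi i)^2}\oint_\Gamma\oint_\Gamma\frac{A(z,z')}{B(z)B(z')}\,dz\,dz' .$$

By Theorem 1 the right side is at most $(CKk\Lambda)^C$. Now (7) gives (9). Writing and reading each contribute one half of the exponent.

In case (b), apply Lemma 3 to the $N=2k-1$ points $x_j,x_j'$. Again $\Gamma\subset R_{1/N}$. At these points both $A_J-A_0$ and the $b_j$ alternate in sign, so all residues below have the same sign:

$$\epsilon\max_j|b_j|\le\Big|\frac1{2\pi i}\oint_\Gamma\frac{A_J(z)-A_0}{B(z)}\,dz\Big|\le(CKk\Lambda)^C .$$

We used $|A_0|\le\max_I|A_J|$. Equation (7) again gives (9).

For two stops, (5) implies

$$2\epsilon\le A(x_1,x_1)-A(x_1,x_2)-A(x_2,x_1)+A(x_2,x_2).$$

The right side is the integral of $\partial_{x_a}\partial_xA$ over $[x_1,x_2]^2$. Cauchy's estimate on discs of radius $1/2$ in $R_1$ gives (10). ∎

### C. A sample that reaches the limit

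**Theorem 3.** *Let $k\ge2$ and $\Lambda\ge1$, and let $x_1,\dots,x_k$ be equally spaced with $x_k-x_1=\Lambda$. There are a sample of four-state clusters and a protocol, with $K\le e$ and with ramps extending $4\ln k+O(1)$ beyond the stops, such that for every subset $J$ of the stops and every $i$,*

$$\big|A_J(x_i)-\epsilon_0\,{\bf 1}_{i\in J}\big|\le\frac{\epsilon_0}{10k},\qquad\epsilon_0\ge(Ck\Lambda)^{-C}e^{-\pi^2(k-1)/\Lambda}. \tag{11}$$

*In particular (a) holds with $\epsilon=0.9\,\epsilon_0$, and all $2^k$ patterns can be read. A second sample satisfies (b) with a contrast that obeys the same lower bound. The ramps meet the requirement of Theorem 2.*

*Proof.* **The clusters.** A cluster has a fast variable $\sigma=\pm1$ and a slow variable $n\in\{0,1\}$, and its energy is $Dn$. Its moment is $\mu\sigma n$ (type $+$) or $\mu\sigma(1-n)$ (type $-$). It can be viewed as a pair of dipoles with antiferroelectric or ferroelectric coupling. Both variables make heat-bath moves with the same barrier $E^A$. We take $D=dE^A$, so that $\Delta=(1+d)E^A$.

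For a large absolute constant $C_0$ choose

$$L=4\ln k+C_0,\qquad w=\frac1{C_0k^5},\qquad d=\frac1{C_0k^2(\Lambda+2L)} .$$

In this proof only, $x$ means $E^A\beta$, measured from the start of the ramp. The spacing of the stops becomes $P=\Lambda/[(1+d)(k-1)]$. Since $dk\le1$, the quantity $\pi^2/P$ differs from $\pi^2(k-1)/\Lambda$ by at most $\pi^2$.

The ramp covers $0\le x\le X$ and extends $L$ beyond the outer stops, so $K=e^{dX}\le e$. Time is scaled so that $\dot x=1$ on cooling, and each stop lasts $w$.

A cluster carries two real labels $u,v$, which fix its prefactors. The relaxation rates of $n$ and $\sigma$ are $\gamma_s=e^{u-x}$ and $\gamma_f=\omega e^{v-x}$. The degeneracies are chosen so that $n_{\rm eq}(x)=1/(1+e^{dx})$. The mean of $n$ obeys $d\bar n/dt=-\gamma_s(\bar n-n_{\rm eq})$. At the end of cooling, therefore,

$$\bar n_J=n_{\rm eq}(X)-\int_0^Xn_{\rm eq}'(s)\,e^{-e^u\tau_J(s)}ds,\qquad \tau_J(s)=e^{-s}-e^{-X}+w\!\!\sum_{j\in J,\ x_j>s}\!\!e^{-x_j}. \tag{12}$$

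The two variables are independent. For type $+$, equation (4) becomes

$$S=\bar n\Big[n_{\rm eq}\frac{\omega\gamma_f}{\omega^2+\gamma_f^2}+(1-n_{\rm eq})\frac{\omega(\gamma_f+\gamma_s)}{\omega^2+(\gamma_f+\gamma_s)^2}\Big].$$

For type $-$, replace $\bar n$ and $n_{\rm eq}$ by their complements. Now let the heating rate and $\omega$ tend to infinity. The limit of $S$ is $\frac12\bar n_J\,{\rm sech}(x-v)$ for type $+$ and $\frac12(1-\bar n_J)\,{\rm sech}(x-v)$ for type $-$. Since $|S|\le1/2$, the limit commutes with the average over clusters. We work in this limit and return to finite values at the end.

**The distribution of labels.** Let $\phi_l$ and $\psi_l$, $l=1,\dots,k$, be real functions with Fourier spectra in $[-\kappa_w,\kappa_w]$ and $[-\kappa_r,\kappa_r]$, where $1\le\kappa_w,\kappa_r\le Ck$. Assume that each is bounded by $C/[1+(x-x_0)^2]$ for some centre $x_0$. Define real functions $\alpha_l$ and $\omega_l$ by their Fourier transforms,

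$$\hat\alpha_l(q)=\frac{(1+iq)\,\hat\phi_l(q)}{\Gamma(1+iq)},\qquad\hat\omega_l(q)=\frac{\cosh(\pi q/2)}{\pi}\,\hat\psi_l(q),$$

where $\Gamma(\cdot)$ is Euler's function. The transforms of $\exp(-s-e^{-s})$ and ${\rm sech}\,s$ are $\Gamma(1+iq)$ and $\pi\,{\rm sech}(\pi q/2)$. Consequently ${\rm sech}*\omega_l=\psi_l$, and

$$F_l(\tau)=\int\alpha_l(u)\,e^{-e^u\tau}du\quad\text{satisfies}\quad\frac d{ds}F_l(e^{-s})=\phi_l(s)+\phi_l'(s). \tag{13}$$

To bound the norms, translate the centre to the origin and use $\|\alpha\|_1\le C(\|\hat\alpha\|_2+\|\hat\alpha'\|_2)$. We have $|\Gamma(1+iq)|^2=\pi q/\sinh\pi q$, and the logarithmic derivative of $\Gamma(1+iq)$ is $O(1+|q|)$. Hence

$$\|\alpha_l\|_1\le Ck^2e^{\pi\kappa_w/2},\qquad\|\omega_l\|_1\le Ce^{\pi\kappa_r/2}.$$

Put $\Xi(u,v)=\sum_l\alpha_l(u)\omega_l(v)$. The sample has label density $|\Xi|/\|\Xi\|_1$, and the type of a cluster is the sign of $\Xi$. By (12),

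$$A_J(x)=\frac1{2\|\Xi\|_1}\sum_l\psi_l(x)\int_0^X\big(-n_{\rm eq}'(s)\big)\big[F_l(\tau_\emptyset(s))-F_l(\tau_J(s))\big]ds . \tag{14}$$

**Evaluation of the signal.** The integrand vanishes for $s>x_k$. For $s\le x_k$, both $\tau_\emptyset$ and $\tau_J$ differ from $e^{-s}$ by a relative amount at most $wk+e^{-L}$.

Bernstein's inequality for band-limited functions gives $|\phi_l|+|\phi_l'|+|\phi_l''|\le Ck^2$. By (13), $|F_l''(\tau)|\le Ck^2/\tau^2$. Therefore

$$F_l(\tau_\emptyset)-F_l(\tau_J)=(\tau_J-\tau_\emptyset)\,e^s\big[\phi_l(s)+\phi_l'(s)+O\big(k^2(wk+e^{-L})\big)\big].$$

Furthermore $-n_{\rm eq}'=\frac d4[1+O(d^2X^2)]$, and

$$e^{-x_j}\int_0^{x_j}e^s(\phi_l+\phi_l')\,ds=\phi_l(x_j)+O(e^{-L}).$$

Inserting these relations in (14), we find

$$A_J(x)=\epsilon_0\sum_l\psi_l(x)\sum_{j\in J}\big[\phi_l(x_j)+\delta_{lj}(J)\big],\qquad\epsilon_0=\frac{wd}{8\|\Xi\|_1}. \tag{15}$$

For large $C_0$ the errors satisfy

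$$|\delta_{lj}(J)|\le Ck^2(wk+e^{-L}+d^2X^2)\le\frac1{20k^2}.$$

The norm bounds give

$$\epsilon_0\ge(Ck\Lambda)^{-C}e^{-\pi(\kappa_w+\kappa_r)/2}. \tag{16}$$

**Choice of the functions.** Fix a Schwartz function $\Omega\ge0$ with $\Omega(0)=1$ and spectrum in $[-1,1]$. The function

$$\Omega_P(x)=\Omega(x)\,\frac{\sin(\pi x/P)}{\pi x/P}$$

has bandwidth at most $\pi/P+1$. It equals one at the origin and vanishes at all other multiples of $P$.

For the first sample take $\phi_l=\psi_l=\Omega_P(\cdot-x_l)$. At $x=x_i$ only the term $l=i$ survives in (15). Equations (15) and (16) then give (11), with half the permitted error.

For the second sample take $\phi_l=\Omega(\cdot-x_1)$ and $\psi_l=\Omega_{P/2}(\cdot-x_l)$, and perform all $k$ stops. Then $A_J\ge0.95\,\epsilon_0$ at every $x_i$, and $A_J=0$ at every midpoint. Again $\kappa_w+\kappa_r=2\pi/P+2$, so (16) gives the same lower bound.

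Only finitely many points and subsets are involved. A sufficiently large finite heating rate and frequency therefore change these values by less than $\epsilon_0/20k$. This proves (11), and it proves (b) for the second sample with $A_0=\epsilon_0/2$ and $\epsilon=\epsilon_0/4$. ∎

Let $k_{\max}$ be the largest $k$ over all samples and protocols with $K\le K_0$, where $K_0\ge e$, and with the margins of Theorem 2. Taking logarithms in (9) and (11) gives the precise form of (1).

**Corollary.** *For either definition of a $k$-fold memory,*

$$k_{\max}=(1+o(1))\,\frac{\Lambda}{\pi^2}\ln\frac1\epsilon\qquad\text{as}\quad\Lambda\to\infty,\quad\frac{\ln(1/\epsilon)}{\ln(K_0\Lambda)}\to\infty .$$

Here one uses $\Lambda_*/\Lambda\to1$. One also uses that $\ln k=o(\ln(1/\epsilon))$, which follows from (9).

## V. Discussion

Temperature memory in an activated system has a resolution limit similar to that of an optical instrument. In the regime of the Corollary, the smallest mean distance between stops that can be stored is

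$$\delta T\simeq\frac{\pi^2T^2}{\Delta\,\ln(1/\epsilon)} . \tag{17}$$

Halving the distance essentially squares the available contrast. At fixed energy scales, neither a hierarchy of states nor a longer waiting time improves this law. Pairs of dipoles already attain it, and they have no transition and no growing length.

For the clathrate we can compare scales. We assume an attempt frequency of $10^{12}\,{\rm s}^{-1}$. The highest barriers crossed during the 50 ks stop at 31.5 K in Ref. [4] are then about 1200 K. With this value of $\Delta$, the two stops at 31.5 K and 29 K have the reduced spacing $P\approx3.3$. The factor $e^{-\pi^2/P}$ is then about 0.05. It would be about 0.25 for a spacing of 5 K and about 0.002 for 1.25 K. The experiment thus lies where resolution begins to be expensive.

These numbers are only indicative. We have not evaluated the prefactors in (9) and (10), and we do not claim that the two dips could not have been resolved. The theorems do show that closely spaced memories must merge in every sample of our class, and that a spin-glass phase is not needed to approach the limit. Merging dips therefore say little, by themselves, about whether such a phase exists. A direct test would be to measure $A(x_a,x)$ for a series of single stops and to check (10).

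Three restrictions remain. First, the clusters are independent, and $\Delta$ is the energy range of a whole cluster. If macroscopic regions rearrange together, $\Delta$ grows with their size and the bound weakens. Conversely, a memory sharper than (9) permits would give a lower bound on the energies involved. Second, the loss is the quasi-stationary one of (4). Third, the samples of Theorem 3 are designed for the purpose and use short stops and fast reheating. They show that the bound cannot be improved in its leading order, but they are not models of the clathrate. It would be worthwhile to find the corresponding law for an infinite lattice of interacting dipoles.
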